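\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hocore}{\textup{HOcore}}
\newcommand{\hopi}{\mathrm{HO}\pi}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\tup}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\ok}{\checkmark}
\newcommand{\succeeds}{{\Downarrow}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\relR}{\mathrel{\mathcal{R}}}
\newcommand{\Cuts}{\mathrm{Cuts}}
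\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rely}{\mathrm{rely}}
\newcommand{\guar}{\mathrm{guar}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\lock}{\mathit{lock}}
\newcommand{\mac}[1]{\mathsf{#1}}
\newcommand{\letin}[2]{\mathsf{let}\ (#1)=#2\ \mathsf{in}\ }
\newcommand{\rn}[1]{\textup{\textsc{#1}}}

\begin{document}

\title[Separating Name Passing from Process Passing]{Separating Name Passing
  from Process Passing through Cantor--Bendixson Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that name passing cannot be encoded by process passing, that
  passing $n+1$ processes cannot be encoded by passing $n$, and that name
  restriction cannot be encoded in \hocore. We assume only that parallel
  components are translated separately, over finitely many channels, and that
  the possibility of success is preserved and reflected. Reserved global names,
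  divergence, deadlock, and non-computable translations are all allowed. The
  three results come from one invariant, a compact space whose largest
  Cantor--Bendixson rank we compute exactly for every finite interface. We also
  show that a single extra message removes all these separations: next to it,
  \hocore{} with three names simulates each of the calculi, up to a weak
  bisimulation that reflects divergence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a process-passing calculus, a message is a piece of code that its receiver
may run, copy, forward, or drop, but may neither inspect nor instantiate. The
standard examples are the process-passing calculus $\hopi$~\cite{San96} and its
restriction-free core \hocore~\cite{LPSS11}. Both are Turing complete, and both
compile into the name-passing $\pi$-calculus~\cite{San92}. In the other
direction, the known encodings of name passing enrich the target calculus, and
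the known impossibility results~\cite{LPSS10,Xu12} concern translations that
respect labelled transitions and behavioral equivalences.

The encodings of the $\lambda$-calculus into \hocore{} by Biernacka, Biernacki,
Lenglet, Polesiuk, Pous, and Schmitt~\cite{BBLPPS} show how much such results
leave out. These encodings reserve a few global names, use them as registers,
and hide them from the observer. With reserved names $u$ and $v$, a pair easily
fits in one message:
\[
  \out a{\out uP\parallel\out vQ}\ \parallel\ a(s).(s\parallel u(x).v(y).R).
\]
The only defect of this protocol is that two receivers working at the same time
may mix up their pairs. In~\cite{BBLPPS} the problem is avoided by running one
sequential machine. One could hope to solve it instead, with private names,
checks, and retries. If this were possible, process passing could implement
name passing after all. We show that it is not possible, whatever the protocol.

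Our first contribution is an exact description of the sets of processes that
are \emph{safe}, meaning that no parallel composition of copies of their members
can succeed. When copies are available without limit, a component can learn only
two things about the others: on which channels they send, and how many times
they may run what they receive. For \hocore, where even the counting is lost, it
follows that safety is decidable in polynomial time. Hence no computable
encoding of the $\lambda$-calculus into \hocore{} remains correct next to copies
of itself.

Our second contribution is an invariant. Take a family of pairs of processes,
each pair being unsafe. The ways of choosing one process in each pair so as to
obtain a safe set form a compact space, which encodings preserve. We determine
how large this space can be in each calculus ($\hopi_n$ passes at most $n$
processes at a time).
\begin{center}
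  \smallskip
  \begin{tabular}{ll}
    \emph{calculus} & \emph{spaces, over finitely many public channels}\\ \hline
    \hocore, $\hopi_0$ & finite\\
    $\hopi_n$, $n\geq1$ & countable, with ranks below $\omega^n$ and cofinal in it\\
    $\pi$ & up to the whole Cantor space
  \end{tabular}
  \smallskip
\end{center}
This separates restriction from \hocore{} (Theorem~\ref{thm:restriction}), name
passing from process passing (Theorem~\ref{thm:names}), and each arity from the
previous one (Theorem~\ref{thm:arity}).

Finally, we show that these separations measure exactly the absence of a leader.
If one extra message may be placed next to the translated system, then the
$\pi$-calculus with mixed choice and all the calculi $\hopi_n$ can be encoded in
\hocore{} with three names (Theorem~\ref{thm:leader}).

\paragraph*{The chosen criteria} An impossibility result is stronger when it
assumes less. Among Gorla's criteria~\cite{Gorla10} we keep only success
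sensitiveness and a finiteness consequence of compositionality. To these we add
the requirement, familiar from Palamidessi's work~\cite{Pal03}, that parallel
composition be translated without a coordinator. We assume nothing about
operational correspondence, renamings, divergence, or equivalences.
Theorem~\ref{thm:leader} shows that the requirement on parallel composition
cannot be relaxed to weak compositionality~\cite{Parrow08}, which allows a fixed
outer context and is the notion used in~\cite{BBLPPS}.

\paragraph*{Related work} The closest results are those of Lanese, P\'erez,
Sangiorgi, and Schmitt~\cite{LPSS10}, who separate the arities of process
passing from each other and from abstraction passing, and of Xu~\cite{Xu12}, who
separates the $\pi$-calculus from process passing. The notion of encoding
of~\cite{LPSS10}, restated in~\cite{XYL15}, demands name invariance, a
correspondence between labelled transitions on the same channels, preservation
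of behavioral equivalence, and reflection of divergence. Xu also works with
labelled transitions and bisimilarity. A protocol on reserved global names
violates a labelled correspondence from the outset, whether or not it works. Our
theorems cover such protocols. We do reuse a key observation of~\cite{LPSS10}:
process passing keeps the private names of different components apart.

Name passing has been encoded in higher-order calculi extended with
relabelling~\cite{Tho93}, abstractions~\cite{SW01,KPY19,Xu19}, or
locations~\cite{BHG06}. Each of these lets the receiver do more with a message
than run it.

Several of our tools are borrowed. Replacing received code by a pointer to its
sender is Sangiorgi's technique of triggers~\cite{San92,San96}. Meeting each
need of a process with fresh copies of other processes is the copycat argument
of parameterized verification~\cite{GS92,EGM16}. The predicate of
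Section~\ref{sec:hocore} is a control-flow analysis in the style
of~\cite{BDNN98}, and that of Section~\ref{sec:hopi} is an
assumption--guarantee specification~\cite{MC81}. Classifying by the rank of a
space of consistent choices is modelled on Morley rank~\cite{Mor65}. Our rank
computation counts the standard pairs of a monomial ideal~\cite{STV95}, and
similar ordinal computations appear in~\cite{AP04,Cor09}. We know of no earlier
use of such a rank to compare process calculi.

\paragraph*{Outline} Section~\ref{sec:calculi} defines the calculi, the
encodings, and the invariant. Section~\ref{sec:hocore} introduces the method on
\hocore. Section~\ref{sec:hopi} extends it to $\hopi$ and treats name passing,
and Section~\ref{sec:rank} computes the ranks. Section~\ref{sec:leader} gives
the encoding with a leader, and Section~\ref{sec:conclusion} lists some open
questions.

\section{The Calculi}
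\label{sec:calculi}

\paragraph*{Syntax and semantics} One grammar serves for all our calculi. A
tilde denotes a possibly empty tuple, and $\ok$ signals success.
\begin{align*}
  P,Q &::= \nil \mid P\parallel Q \mid G \mid \nu a.P \mid x \mid \ok
        \tag{processes}\\
  G &::= \alpha_1.P_1+\dots+\alpha_m.P_m \mid\ !a(\tilde x).P \qquad (m\geq 1)
        \tag{guards}\\
  \alpha &::= a(\tilde x) \mid \out a{\tilde V} \tag{prefixes}
\end{align*}
A prefix has a \emph{subject} $a$ and an \emph{arity}, the length of its tuple.
In $\hopi$, the values $V$ are processes and inputs bind process variables.
Its fragment $\hopi_n$ has arities at most $n$, so $\hopi_0$ is CCS with
replicated input. In the $\pi$-calculus, values are names, inputs bind names,
and there are no process variables. \hocore{} is the fragment of $\hopi_1$
generated by $\nil$, $\parallel$, $x$, $\ok$, $a(x).P$, and $\out aP.\nil$.

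We work up to $\alpha$-conversion and the commutative monoid laws for
$\parallel$ and $\nil$, and substitution avoids capture. A process is thus a
finite product of \emph{threads}, which are guards, restrictions, variables,
or~$\ok$. A sum \emph{offers} each of its summands, and $G=\ !a(\tilde x).P$
offers $a(\tilde x).(P\parallel G)$. There are two reduction rules.
\begin{itemize}
\item $\nu a.P\parallel R\to P\{b/a\}\parallel R$, where $b$ has never been used
  before.
\item $G\parallel G'\parallel R\to P\parallel Q\{\tilde V/\tilde x\}\parallel R$,
  if $G$ offers $\out a{\tilde V}.P$ and $G'$ offers $a(\tilde x).Q$ with the
  same arity.
\end{itemize}
The name $b$ comes from a reserved supply of \emph{generated} names. All other
names are \emph{public}. A process is \emph{closed} if it has no free variable,
and a \emph{program} is a closed process whose free names are public. We say
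that $P$ \emph{succeeds}, written $P\succeeds$, if $P\to^*\ok\parallel R$ for
some $R$. Opening restrictions by reduction, rather than by scope extrusion,
affects neither success nor divergence.

Free variables are inert. Reductions are preserved by parallel contexts and by
substitution of processes for free variables, provided generated names are
chosen apart, as we always assume.

A \emph{port} of $P$ is a pair $(a,k)$ such that $P$ contains a prefix of
arity~$k$ whose subject is the free public name $a$. Reduction in $\hopi$
creates no ports. We omit trailing $\nil$'s, write $\overline a$ and $a.P$ for
prefixes of arity $0$, and write $\_$ for an unused variable. The product of $m$
copies of $P$ is $P^m$, and $(\alpha.)^mP$ is $P$ under $m$ prefixes $\alpha$.

\paragraph*{Encodings} We regard names, variables, and arities as part of an
operator, so that $\nu a$ and $\nu b$ are different operators. A translation
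acts on programs as they are written, and need not respect any structural law.

\begin{defi}
  \label{def:encoding}
  A map $\tr\cdot$ from the programs of one calculus to those of another is a
  \emph{leaderless encoding} if:
  \begin{enumerate}
  \item[(E1)] for all programs $P_1,\dots,P_m$, the product
    $P_1\parallel\dots\parallel P_m$ succeeds iff
    $\tr{P_1}\parallel\dots\parallel\tr{P_m}$ succeeds;
  \item[(E2)] whenever a set of programs is written with finitely many
    operators, their translations have finitely many ports altogether.
  \end{enumerate}
\end{defi}

Following~\cite{Gorla10}, a translation is \emph{compositional} if
$\tr{\mathit{op}(P_1,\dots,P_k)}$ is obtained by plugging the $\tr{P_i}$ into a
context that depends only on $\mathit{op}$ and on the free names of the $P_i$.
It is \emph{success sensitive} if $P\succeeds\iff\tr P\succeeds$.

\begin{lem}
  A compositional, success sensitive translation such that
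  $\tr{P\parallel Q}=\tr P\parallel\tr Q$ is a leaderless encoding.
\end{lem}

\begin{proof}
  Condition (E1) is immediate. Finitely many operators mention finitely many
  names, so they give rise to finitely many contexts. Every prefix of a
  translation comes from one of these contexts, which gives (E2).
\end{proof}

Hiding or restricting reserved names at top level has no effect on success, so
Definition~\ref{def:encoding} covers encodings that do so. It also covers
encodings that use a server $M$ and are correct next to any positive number of
copies of $M$: replace $\tr P$ with $M\parallel\tr P$.

\paragraph*{Safe cuts} A \emph{crowd} of a set $\cS$ of programs is a finite
product of members of $\cS$, with repetitions allowed. The set $\cS$ is
\emph{safe} if none of its crowds succeeds.

\begin{defi}
  A \emph{conflict family} is a countable family $\cF=(S_i,T_i)_{i\in I}$ of
  pairs of programs such that each $S_i\parallel T_i$ succeeds. For
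  $X\subseteq I$, let
  \[
    \cF[X]\eqdef\{S_i\mid i\in X\}\cup\{T_i\mid i\notin X\}.
  \]
  We call $X$ a \emph{safe cut} if $\cF[X]$ is safe, and write $\Cuts(\cF)$ for
  the set of safe cuts.
\end{defi}

\begin{lem}[Invariance]
  \label{lem:invariance}
  A leaderless encoding maps a conflict family written with finitely many
  operators to a conflict family with finitely many ports and the same safe cuts.
\end{lem}

\begin{proof}
  By (E1), the translated pairs succeed, and a set is safe iff its image is
  safe. The ports are finite in number by (E2).
\end{proof}

\section{Crowds in \hocore}
\label{sec:hocore}

We begin with \hocore, where the method takes its simplest form.

\subsection{Characterization of safety}

If a crowd can produce a thread once, then a larger crowd can produce it as
often as needed. Any message that can be produced may therefore meet any
receiver that can be produced. Only two sets of names should then matter: the
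set $A$ of names on which something is sent, and the set $B$ of names whose
messages get run.

Fix a set $K$ of names. By $\alpha$-conversion, we assume that each variable $x$
comes with a name $\ch(x)$, and that $x$ is bound only by inputs on $\ch(x)$.

\begin{defi}
  \label{def:valid-core}
  For $\delta=(A,B)$ with $A,B\subseteq K$, we define $\delta\vdash P$ by
  induction. We have $\delta\vdash\nil$ and $\delta\nvdash\ok$, and
  \begin{align*}
    \delta\vdash P\parallel Q &\iff \delta\vdash P\text{ and }\delta\vdash Q\\
    \delta\vdash x &\iff \ch(x)\in B\\
    \delta\vdash a(x).P &\iff a\in A\text{ implies }\delta\vdash P\\
    \delta\vdash\out aP &\iff a\in A,\text{ and }a\in B\text{ implies }
      \delta\vdash P.
  \end{align*}
\end{defi}

\begin{thm}
  \label{thm:core}
  A set $\cS$ of \hocore{} programs with names in $K$ is safe iff there is a
  $\delta$ such that $\delta\vdash P$ for all $P\in\cS$.
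\end{thm}

\begin{proof}
  Suppose that $\delta=(A,B)$ exists. It validates every crowd and no process
  with a thread $\ok$, so it suffices to show that reduction preserves validity.
  Let $\delta\vdash\out aR\parallel a(x).Q$. Then $a\in A$, so $\delta\vdash Q$.
  Moreover $\delta\vdash x$ means $a\in B$, which implies $\delta\vdash R$.
  Every clause of Definition~\ref{def:valid-core} is monotone in the validity of
  subterms, so $\delta\vdash Q\{R/x\}$ by induction on $Q$.

  Conversely, let $\cS$ be safe. Call a closed process $Q$ \emph{producible} if
  some crowd reduces to $Q\parallel Q'$ for some $Q'$. Let $M_a$ be the set of
  all $R$ such that $\out aR$ is producible, and let $\delta=(A,B)$ with
  \[
    A\eqdef\{a\in K\mid M_a\neq\emptyset\},\qquad
    B\eqdef\{a\in K\mid\text{every }R\in M_a\text{ is producible}\}.
  \]
  Let $V$ be a finite set of variables with $\ch(V)\subseteq A$. A
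  \emph{$V$-substitution} maps each $x\in V$ to a member of $M_{\ch(x)}$; at
  least one exists. We prove by induction on $Q$, for all such $V$ containing
  the free variables of $Q$, that if $Q\sigma$ is producible for every
  $V$-substitution $\sigma$, then $\delta\vdash Q$.
  \begin{itemize}
  \item The case $\nil$ is trivial, and the case $\ok$ is excluded by safety.
    For a product, both factors satisfy the hypothesis.
  \item If $Q=x$, then every member of $M_{\ch(x)}$ is some $x\sigma$, so
    $\ch(x)\in B$.
  \item Let $Q=a(x).Q'$ with $x\notin V$, and assume $a\in A$. Given $\sigma$
    and $R\in M_a$, one crowd produces $Q\sigma$ and another produces $\out aR$.
    Their product produces $Q'\sigma\{R/x\}$. The induction hypothesis with
    $V\cup\{x\}$ gives $\delta\vdash Q'$.
  \item If $Q=\out a{Q'}$, then each $Q'\sigma$ is in $M_a$, so $a\in A$. If
    $a\in B$, then each $Q'\sigma$ is producible, so $\delta\vdash Q'$.
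  \end{itemize}
  Members of $\cS$ are producible, so we conclude with $V=\emptyset$.
\end{proof}

\subsection{Consequences}

\begin{cor}
  \label{cor:decidable}
  Safety of a finite set of \hocore{} programs is decidable in polynomial time.
\end{cor}

\begin{proof}
  Take one propositional variable for each occurrence of a subterm and for each
  statement $a\in A$ or $a\in B$. The left-to-right implications of
  Definition~\ref{def:valid-core} are Horn clauses. Add clauses saying that the
  given programs are true and that occurrences of $\ok$ are false. A validating
  $\delta$ gives a model. Conversely, in a model every true subterm is valid, by
  induction. Horn satisfiability is in polynomial time.
\end{proof}

The translation of the Krivine machine in~\cite{BBLPPS}, with $\ok$ as its final
signal, succeeds iff the source term converges. Its authors refrain from running
several machines in parallel for fear of interference. No other choice of
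translation would have helped.

\begin{cor}
  There is no computable map $t\mapsto P_t$ from closed $\lambda$-terms to
  \hocore{} programs such that, for all $m\geq1$, $P_t^m$ succeeds iff $t$
  converges.
\end{cor}

\begin{proof}
  The term $t$ would diverge iff $\{P_t\}$ is safe, which is decidable.
\end{proof}

With restriction such a map exists, since each machine can be given its own
names. The next theorem separates the two calculi without assuming
computability.

\begin{thm}
  \label{thm:restriction}
  A conflict family of \hocore{} with names in a finite set $K$ has at most
  $4^{|K|}$ safe cuts. There is no leaderless encoding of $\hopi_1$ into \hocore.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:core}, each safe cut $X$ has a $\delta$ validating
  $\cF[X]$. Two cuts that differ at $i$ cannot have the same $\delta$, because
  it would validate the unsafe set $\{S_i,T_i\}$. This gives the bound. Now let,
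  for $i\in\Nat$,
  \[
    S_i\eqdef a(x).x^{i+1},\qquad
    T_i\eqdef\nu b.\bigl(\out a{\overline b}\parallel(b.)^{i+1}\ok\bigr).
  \]
  In a crowd, the message of a copy of $T_j$ is received at most once, by a copy
  of some $S_i$, and the former can then reach $\ok$ iff $j\leq i$. Every
  initial segment of $\Nat$ is thus a safe cut, and we conclude with
  Lemma~\ref{lem:invariance}.
\end{proof}

\section{Crowds with Restriction}
\label{sec:hopi}

The process $T_i$ above uses a private name to count how many times its message
is run. We show that this is all that restriction adds to what a member of a
crowd can find out. Throughout the section, $\Pi$ is a finite set of ports, and
we consider $\hopi$ programs with ports in $\Pi$. Arities on restricted names
are arbitrary.

\subsection{Profiles and open runs}

Let
\[
  W\eqdef\{\overline p\mid p\in\Pi\}\ \cup\
  \{(p,v)\mid p=(a,k)\in\Pi,\ v\in\Nat^k\}.
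\]
The element $\overline p$ says that someone sends on $p$. The element $(p,v)$
says that someone receives on $p$ and runs the $j$th process received at least
$v_j$ times, for each $j$. We let $(p,v)\leq(p,v')$ when $v\leq v'$
componentwise. Other distinct elements are incomparable. A \emph{profile} is a
downward closed subset of $W$, and $\cD_\Pi$ is the set of profiles.

To compare a program with a profile, we run it against an unspecified
environment. Code never leaves its owner: the receiver gets variables, and when
it runs one of them, the owner releases the corresponding code.

An \emph{open run} of a program $P$ is a finite sequence of the steps below,
starting from $P$. It creates \emph{events}. An event $e$ has a port $p_e=(a,k)$
in $\Pi$ and a \emph{usage} $u_e\in\Nat^k$, initially zero. It is either
\emph{outgoing}, with a payload $R_{e,1},\dots,R_{e,k}$, or \emph{incoming},
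with new variables $z_{e,1},\dots,z_{e,k}$.
\begin{description}
\item[\rn{Int}] An ordinary reduction.
\item[\rn{Send}] A thread offering $\out a{\tilde R}.Q$ on a port of $\Pi$ is
  replaced by $Q$. This creates an outgoing event with payload $\tilde R$.
\item[\rn{Receive}] A thread offering $a(\tilde x).Q$ on a port of $\Pi$ is
  replaced by $Q\{\tilde z_e/\tilde x\}$. This creates the incoming event $e$.
\item[\rn{Call}] For an incoming $e$, a thread $z_{e,j}$ is removed, and the
  $j$th component of $u_e$ is incremented.
\item[\rn{Serve}] For an outgoing $e$, the process $R_{e,j}$ is added in
  parallel, and the $j$th component of $u_e$ is incremented.
\end{description}
An open run $\rho$ assumes some facts about the environment and provides others.
With usages taken at the end of $\rho$, these form two finite subsets of $W$:
\begin{align*}
  \rely(\rho)&\eqdef\{\overline{p_e}\mid e\text{ incoming}\}
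     \cup\{(p_e,u_e)\mid e\text{ outgoing}\},\\
  \guar(\rho)&\eqdef\{\overline p\mid\text{a final thread offers an output on }p\}
     \cup\{(p_e,u_e)\mid e\text{ incoming}\}.
\end{align*}
Here a final thread is a thread of the last process of $\rho$.

\begin{defi}
  A profile $\delta$ \emph{validates} $P$, written $\delta\models P$, if for
  every open run $\rho$ of $P$ with $\rely(\rho)\subseteq\delta$, we have
  $\guar(\rho)\subseteq\delta$ and no final thread is $\ok$.
\end{defi}

\begin{exa}
  Let $\Pi=\{p\}$ with $p=(a,1)$, and let
  \[
    S=a(x).(x\parallel x),\quad
    T=\nu b.(\out a{\overline b}\parallel b.b.b.\ok),\quad
    U=a(x).\out a{x\parallel x}.
  \]
  We have $\delta\models T$ iff $\overline p\in\delta$ and $(p,3)\notin\delta$.
  Given $\overline p\in\delta$, we have $\delta\models S$ iff $(p,2)\in\delta$.
  Hence exactly one profile validates both. It does not validate $U$, which has
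  a run that relies on $\overline p$ and $(p,2)$ and provides $(p,4)$.
  Accordingly, $\{S,T\}$ is safe, while $S\parallel T\parallel U$ succeeds.
\end{exa}

\subsection{Characterization of safety}

\begin{lem}[Soundness]
  \label{lem:sound}
  If $\delta\models P_i$ for $1\leq i\leq m$, then
  $P_1\parallel\dots\parallel P_m$ does not succeed.
\end{lem}

\begin{proof}
  Consider $m$ sites, with site $i$ starting from $P_i$. A \emph{network run} is
  a finite sequence of moves of three kinds:
  \begin{itemize}
  \item an \rn{Int} step at one site;
  \item a \rn{Send} at one site together with a \rn{Receive} on the same port at
    a different site, the two events being identified;
  \item a \rn{Call} of $z_{e,j}$ at the receiver of $e$ together with a
    \rn{Serve} of $R_{e,j}$ at its sender.
  \end{itemize}
  Generated names and the variables $z_{e,j}$ are new across all sites. The
  steps at site $i$ form an open run $\rho_i$ of $P_i$, and the two ends of an
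  event agree on its usage.

  We first show, by induction on the network run, that $\overline{p_e}$ and
  $(p_e,u_e)$ belong to $\delta$ for every event $e$. Note that this property
  implies $\rely(\rho_i)\subseteq\delta$ for all $i$. An \rn{Int} move changes no
  event. Suppose that a move creates an event on $p$. Before the move, the sender
  offers an output on $p$, so $\overline p\in\delta$ by validity of the sender.
  The extended run of the receiver then still relies only on $\delta$, so
  $(p,0)\in\delta$ by validity of the receiver. Suppose finally that a move
  increments $u_e$. The receiver of $e$ is not its sender, so its rely set does
  not change, and its validity puts the new $(p_e,u_e)$ in $\delta$. This ends
  the induction. By validity again, no site ever has a thread~$\ok$.

  It remains to show that network runs account for all reductions of the
  product. No move carries syntax from one site to another. Hence a generated
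  name occurs only in the process and the payloads of the site that generated
  it. Likewise, $z_{e,j}$ occurs only in the process of the receiver of $e$, and
  in payloads that this site sends after the creation of $e$. We can thus define
  a closing substitution $\theta$ by $z_{e,j}\theta\eqdef R_{e,j}\theta$, by
  induction on the order in which events are created. The \emph{read-back} of a
  network with processes $Q_1,\dots,Q_m$ is
  $(Q_1\parallel\dots\parallel Q_m)\theta$.

  A \rn{Call}/\rn{Serve} move preserves the read-back. It replaces a variable
  thread with finitely many threads, among which any variables belong to earlier
  events. So finitely many such moves lead to a network in which no thread is a
  variable. The threads of the read-back are then exactly the $H\theta$, for $H$
  a thread of some site. Moreover, $H$ and $H\theta$ have the same outermost
  construct, and the offers of a guard $H\theta$ are the $\theta$-instances of
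  those of $H$.

  Consider a reduction of this read-back. If it opens a restriction, or involves
  two threads of the same site, it is the $\theta$-instance of an \rn{Int} move.
  Otherwise one site offers $\out a{\tilde R}.Q$ and another offers
  $a(\tilde x).Q'$. The name $a$ occurs in two sites, so it is public, and the
  port is in $\Pi$. A \rn{Send}/\rn{Receive} move yields $Q$ and
  $Q'\{\tilde z_e/\tilde x\}$, which read back as $Q\theta$ and
  $Q'\theta\{\tilde R\theta/\tilde x\}$, as required.

  By induction, every reduct of the product is the read-back of a reachable
  network without variable threads. It therefore has no thread $\ok$.
\end{proof}

For the converse, we meet each assumption of an open run with a separate crowd.

\begin{lem}[Completeness]
  \label{lem:complete}
  If $\cS$ is safe, then some profile validates all the members of $\cS$.
\end{lem}

\begin{proof}
  Put $\overline p$ in $\delta$ if some crowd of $\cS$ reduces to a process with
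  a thread offering an output on $p$. Put $(p,v)$ in $\delta$ if some crowd
  reduces to $G\parallel R$, where $G$ offers an input $a(\tilde x).Q$ on $p$,
  and
  \begin{equation}
    \label{eq:witness}
    Q\{\tilde z/\tilde x\}\parallel R\ \to^*\
    z_1^{v_1}\parallel\dots\parallel z_k^{v_k}\parallel R'
  \end{equation}
  for some $R'$ and distinct variables $\tilde z$. The set $\delta$ is downward
  closed, since surplus copies can be counted in $R'$.

  Let $P\in\cS$, and let $\rho$ be an open run of $P$ with
  $\rely(\rho)\subseteq\delta$. Each event $e$ of $\rho$ contributes an element
  to $\rely(\rho)$. Choose a crowd $H_e$ witnessing that this element is in
  $\delta$. We replay $\rho$ by ordinary reductions from the crowd
  $P\parallel\prod_eH_e$, defining a substitution $\theta$ for the variables
  $z_{e,j}$ as they appear. The invariant is that, when $\rho$ has reached $Q$,
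  the replay has reached a product containing, as separate factors:
  \begin{enumerate}
  \item the process $Q\theta$;
  \item the crowds $H_e$ of the events not yet created;
  \item for each outgoing $e$ already created, one copy of $R_{e,j}\theta$ for
    each later step of $\rho$ that serves $R_{e,j}$;
  \item one copy of $z_{e,j}\theta$ for each \rn{Call} of $z_{e,j}$ made so far.
  \end{enumerate}
  An \rn{Int} step is replayed under $\theta$. For a \rn{Receive} creating $e$,
  we run $H_e$ until it offers an output on $p_e$, perform the communication,
  and let $\theta$ map $\tilde z_e$ to the processes received. For a \rn{Send}
  creating $e$, we run $H_e$ to the process $G\parallel R$ of its witness,
  perform the communication, and follow~\eqref{eq:witness} with
  $\tilde R_e\theta$ substituted for $\tilde z$. As $H_e$ witnesses the final
  usage of $e$, this yields the copies required by~(3). A \rn{Serve} moves a
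  factor from~(3) to~(1), and a \rn{Call} moves one from~(1) to~(4). Neither
  needs a reduction. Any other leftover threads are never scheduled.

  Thus a crowd reduces to a process containing $Q\theta$, where $Q$ is the last
  process of $\rho$. By safety, $Q$ has no thread $\ok$. If a thread of $Q$
  offers an output on $p$, then $\overline p\in\delta$.

  Finally, let $e$ be an incoming event. Perform the replay again, without
  $H_e$. Up to the creation of $e$, it is a reduction sequence from a crowd to
  some $G\parallel R$, where $G$ offers an input $a(\tilde x).Q'$ on $p_e$.
  Resume it from $Q'\{\tilde z_e/\tilde x\}\parallel R$, letting $\theta$ fix the
  variables $\tilde z_e$. The invariant is maintained as before. By~(4), the
  resumed part is a sequence of the form~\eqref{eq:witness} with $v=u_e$, so
  $(p_e,u_e)\in\delta$. Hence $\guar(\rho)\subseteq\delta$.
\end{proof}

\begin{thm}
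  \label{thm:profiles}
  A set of $\hopi$ programs with ports in $\Pi$ is safe iff some profile in
  $\cD_\Pi$ validates all its members.
\end{thm}

\begin{proof}
  Combine Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{proof}

We give the powerset of a countable set the product topology, in which a basic
open set prescribes the membership of finitely many elements. This topology is
compact and metrizable, and it makes $\cD_\Pi$ and $\Cuts(\cF)$ into spaces.

\begin{cor}
  \label{cor:image}
  If $\cF$ is a conflict family of $\hopi$ with ports in $\Pi$, then
  $\Cuts(\cF)$ is a continuous image of a compact subset of $\cD_\Pi$. In
  particular, it is compact and countable.
\end{cor}

\begin{proof}
  Let $C(P)\eqdef\{\delta\in\cD_\Pi\mid\delta\models P\}$. Each instance of
  downward closure, and each open run, imposes a condition on finitely many
  elements of $W$. So $\cD_\Pi$ and $C(P)$ are closed, and
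  \[
    Z\eqdef\cD_\Pi\cap\bigcap_{i\in I}\bigl(C(S_i)\cup C(T_i)\bigr)
  \]
  is compact. By Lemma~\ref{lem:sound}, $C(S_i)$ and $C(T_i)$ are disjoint, so
  their traces on $Z$ are also open in $Z$. The map
  $f(\delta)\eqdef\{i\mid\delta\models S_i\}$ is therefore continuous on $Z$. A
  profile $\delta$ validates all of $\cF[X]$ iff $\delta\in Z$ and
  $f(\delta)=X$. By Theorem~\ref{thm:profiles}, $f(Z)=\Cuts(\cF)$.

  Dickson's lemma~\cite{Dic13} states that every subset of $\Nat^k$ has finitely
  many minimal elements. A profile is determined by the minimal elements of its
  complement, so $\cD_\Pi$ is countable.
\end{proof}

\subsection{Name passing}

Two processes that share a private link can compare two numbers without being
disturbed. This is enough to produce uncountably many safe cuts.

\begin{thm}
  \label{thm:names}
  There is no leaderless encoding of the $\pi$-calculus into $\hopi$. This holds
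  even for its monadic asynchronous fragment without choice and replication.
\end{thm}

\begin{proof}
  For $i\geq1$, let
  \begin{align*}
    S_i&\eqdef\nu b.\Bigl(\out ab\parallel
        b(z).\bigl(\out za^{\,i}\parallel(b(\_).)^i\ok\bigr)\Bigr),\\
    T_i&\eqdef a(y).\nu c.\Bigl(\out yc\parallel(c(\_).)^i\,
        \bigl(\out ya^{\,i}\bigr)\Bigr).
  \end{align*}
  In a crowd of these programs, a communication on $a$ pairs a copy of some
  $S_i$ with a copy of some $T_j$. Each copy is paired at most once, and the
  names $b$ and $c$ of a pair are known to no other copy. The first message on
  $b$ carries $c$. Then $S_i$ sends $i$ messages on $c$. If $i\geq j$, then $T_j$
  answers with $j$ messages on $b$, and otherwise it never answers. After an
  answer, $S_i$ can reach $\ok$ iff $j\geq i$. A crowd thus succeeds iff it
  contains $S_i$ and $T_i$ for the same $i$.

  So $(S_i,T_i)_{i\geq1}$ is a conflict family in which every cut is safe, and it
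  is written with finitely many operators. By Lemma~\ref{lem:invariance}, its
  translation would have finitely many ports and uncountably many safe cuts,
  contradicting Corollary~\ref{cor:image}.
\end{proof}

\begin{rem}
  The same proof applies to a source calculus that passes abstractions over
  processes, with
  \begin{align*}
    S_i&\eqdef\nu b.\bigl(\out a{\lambda x.\out bx}\parallel
        b(z).(z^i\parallel(b(\_).)^i\ok)\bigr),\\
    T_i&\eqdef a(f).\nu c.\bigl(f(\out c\nil)\parallel(c(\_).)^i\,(f(\nil)^i)\bigr).
  \end{align*}
\end{rem}

\section{The Arity Hierarchy}
\label{sec:rank}

Cardinality does not distinguish $\hopi_1$ from $\hopi_2$, but topology does.
For a space $Y$, let $Y^{(0)}\eqdef Y$, let $Y^{(\beta+1)}$ be the set of
non-isolated points of $Y^{(\beta)}$, and take intersections at limit ordinals.
These sets are closed in $Y$, and they are monotone in $Y$. The
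\emph{Cantor--Bendixson rank} of a countable compact space is
\[
  \rk(Y)\eqdef\sup\{\beta\mid Y^{(\beta)}\neq\emptyset\}.
\]
If $\Pi$ has $\ell_k$ ports of arity $k$, and none of arity above $n$, we set
\[
  o(\Pi)\eqdef\omega^{n-1}\cdot\ell_n+\dots+\omega\cdot\ell_2+\ell_1 .
\]
This ordinal is below $\omega^n$, and it is $0$ when $n=0$. We show that it is
exactly the largest rank that can be reached over $\Pi$.

\subsection{Upper bound}

The first lemma is classical.

\begin{lem}
  \label{lem:cb-image}
  If $f\colon Z\to Y$ is a continuous surjection between compact metrizable
  spaces, then $Y^{(\beta)}\subseteq f(Z^{(\beta)})$ for all $\beta$.
\end{lem}

\begin{proof}
  We argue by induction on $\beta$, the case $0$ being surjectivity. A point
  $y\in Y^{(\beta+1)}$ is the limit of points $y_t\neq y$ of $Y^{(\beta)}$.
  Choose preimages $z_t\in Z^{(\beta)}$. A subsequence converges to some
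  $z\in Z^{(\beta)}$. Then $f(z)=y$, so $z$ differs from all the $z_t$, and
  $z\in Z^{(\beta+1)}$. If $\beta$ is a limit and $y\in Y^{(\beta)}$, the sets
  $f^{-1}(y)\cap Z^{(\gamma)}$ for $\gamma<\beta$ form a decreasing chain of
  non-empty compact sets, so they have a common point.
\end{proof}

\begin{lem}
  \label{lem:upper}
  We have $\rk(\cD_\Pi)\leq o(\Pi)$.
\end{lem}

\begin{proof}
  The order $W$ is a finite disjoint union of copies of $\Nat^k$ with $k\leq n$,
  each $\overline p$ being a copy of $\Nat^0$. Let $\widehat W$ be the same union
  with $\Nat\cup\{\infty\}$ in place of $\Nat$. The \emph{dimension} of a point
  of $\widehat W$ is its number of infinite coordinates. For a profile $\delta$,
  let $\widehat\delta$ be the set of points of $\widehat W$ that lie above no
  element of $W\setminus\delta$. It is downward closed, and
  $\widehat\delta\cap W=\delta$. A point of $\widehat\delta$ is \emph{standard
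  for $\delta$} if no point of $\widehat\delta$ of larger dimension lies above it.

  There are finitely many standard points. Indeed, let $N$ exceed all the
  coordinates of the finitely many minimal elements of $W\setminus\delta$. In a
  point of $\widehat\delta$, a finite coordinate that is at least $N$ can be
  replaced by $\infty$ without leaving $\widehat\delta$. So the finite
  coordinates of a standard point are below $N$. Let $c_d(\delta)$ be the number
  of standard points of dimension $d$, and let
  \[
    \mu(\delta)\eqdef\omega^{n-1}\cdot c_n(\delta)+\dots+
       \omega\cdot c_2(\delta)+c_1(\delta).
  \]

  Let $\delta'\subsetneq\delta$ be profiles, and choose
  $z\in\widehat\delta\setminus\widehat{\delta'}$ of largest dimension $d$. The
  sets $\widehat\delta$ and $\widehat{\delta'}$ have the same points of dimension
  above $d$. So a point of $\widehat{\delta'}$ of dimension at least $d$ is
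  standard for $\delta'$ iff it is standard for $\delta$. Also, $z$ is standard
  for $\delta$: a point of $\widehat\delta$ of larger dimension above $z$ would
  belong to $\widehat{\delta'}$, and then so would $z$. Hence
  $c_{d'}(\delta')=c_{d'}(\delta)$ for $d'>d$, and $c_d(\delta')<c_d(\delta)$.
  It follows that $\mu(\delta')\leq\mu(\delta)$. The inequality is strict unless
  $d=0$, in which case $\delta'$ misses a standard point of $\delta$ of
  dimension~$0$.

  Let $U_\delta$ be the set of profiles that contain no minimal element of
  $W\setminus\delta$ and contain every standard point of $\delta$ of
  dimension~$0$. These are finitely many conditions, so $U_\delta$ is a
  neighborhood of $\delta$. Its members are subsets of $\delta$. By the previous
  paragraph, $\mu(\delta')<\mu(\delta)$ for every $\delta'\in U_\delta$ other
  than $\delta$. By induction on $\beta$, every $\delta\in\cD_\Pi^{(\beta)}$
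  thus satisfies $\mu(\delta)\geq\beta$.

  Finally, $\mu(\delta)\leq\mu(W)$. The standard points of $W$ are the top points
  of the components of $\widehat W$, so $\mu(W)=o(\Pi)$.
\end{proof}

\subsection{Lower bound}

We generalize the family used for Theorem~\ref{thm:restriction}. Let $I$ be the
set of all $(p,v)\in W$ such that $p$ has positive arity. For $p=(a,k)$, let
\begin{align*}
  S_{p,v}&\eqdef a(x_1,\dots,x_k).
      \bigl(x_1^{v_1+1}\parallel\dots\parallel x_k^{v_k+1}\bigr),\\
  T_{p,v}&\eqdef\nu b_1\dots\nu b_k.
      \bigl(\out a{\overline{b_1},\dots,\overline{b_k}}\parallel
      (b_1.)^{v_1+1}\cdots(b_k.)^{v_k+1}\ok\bigr).
\end{align*}
We call this family $\cF_\Pi$. It is written with finitely many operators.

\begin{lem}
  \label{lem:lower}
  $\cF_\Pi$ is a conflict family, and $\rk(\Cuts(\cF_\Pi))\geq o(\Pi)$.
\end{lem}

\begin{proof}
  In a crowd, the message of a copy of $T_{p,v}$ is received at most once, by a
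  copy of some $S_{p,u}$. This releases $u_j+1$ outputs on its name $b_j$, and
  there are no others. The copy can then reach $\ok$ iff $v\leq u$. So $\cF_\Pi$
  is a conflict family, and $Y\eqdef\Cuts(\cF_\Pi)$ is the set of downward closed
  subsets of $I$.

  Splitting off the last coordinate, we write $I=V\times\Nat$, where $V$ has one
  copy of $\Nat^{k-1}$ for each port of arity $k\geq1$. List these copies by
  decreasing arity, and order each one lexicographically. This is a well-order of
  type $o(\Pi)$ that extends the partial order of $V$. For $\beta\leq o(\Pi)$,
  its initial segment $V_\beta$ of type $\beta$ is therefore downward closed.

  We show by induction on $\beta$ that every $X\in Y$ containing
  $V_\beta\times\Nat$ belongs to $Y^{(\beta)}$. The zero and limit cases are
  immediate. Let $X$ contain $V_{\beta+1}\times\Nat$, and for $t\in\Nat$ let
  \[
    X_t\eqdef(V_\beta\times\Nat)\cup\{(w,s)\in X\mid s\leq t\}.
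  \]
  The sets $X$ and $X_t$ are downward closed, and they are in $Y^{(\beta)}$ by
  induction. The $X_t$ converge to $X$. Each differs from $X$, since it misses
  $(w,t+1)$ for the element $w$ of $V_{\beta+1}\setminus V_\beta$. So
  $X\in Y^{(\beta+1)}$. In particular, $I\in Y^{(o(\Pi))}$.
\end{proof}

\subsection{Exact rank and separation}

\begin{thm}
  \label{thm:rank}
  For every finite set $\Pi$ of ports, the largest value of $\rk(\Cuts(\cF))$,
  over the conflict families $\cF$ of $\hopi$ with ports in $\Pi$, is $o(\Pi)$.
\end{thm}

\begin{proof}
  The upper bound follows from Corollary~\ref{cor:image} and
  Lemmas~\ref{lem:cb-image} and~\ref{lem:upper}. It is attained by
  Lemma~\ref{lem:lower}.
\end{proof}

\begin{thm}
  \label{thm:arity}
  For every $n\geq0$, there is no leaderless encoding of $\hopi_{n+1}$ into
  $\hopi_n$. This holds even if the source is asynchronous, without choice and
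  replication, and the target may use any arity on restricted names.
\end{thm}

\begin{proof}
  For $\Pi=\{(a,n+1)\}$, the family $\cF_\Pi$ belongs to the source and its
  space of safe cuts has rank $\omega^n$. By Lemma~\ref{lem:invariance}, its
  translation would have the same space, over a finite set $\Pi'$ of ports of
  arity at most $n$. As $o(\Pi')<\omega^n$, this contradicts
  Theorem~\ref{thm:rank}.
\end{proof}

\begin{rem}
  The rank also counts channels. If $o(\Pi')<o(\Pi)$, no map from the programs
  with ports in $\Pi$ to those with ports in $\Pi'$ satisfies (E1). For instance,
  $\ell+1$ monadic public channels cannot be multiplexed over $\ell$ of them,
  even with the help of any finite number of channels of arity $0$.
\end{rem}

\section{Encoding with a Leader}
\label{sec:leader}

Lemma~\ref{lem:complete} depends on every component being available in many
copies. We now show that it is enough for one message to be unique. The source
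is either the $\pi$-calculus or $\hopi$, and the target is \hocore{} with the
names $c$, $\hd$, and $\lock$. The unique message is sent on $\lock$, and only
its current holder uses $c$ and $\hd$.

\subsection{Sequential programming in \hocore}

We pass arguments on a stack, as in the translation of the Krivine machine
in~\cite{BBLPPS}. In all the abbreviations below, auxiliary bound variables are
chosen so as not to capture variables of the parameters.
\begin{align*}
  \lambda().P&\eqdef c(\_).P
   & \mac{Stk}()&\eqdef\nil\\
  \lambda(x,\tilde x).P&\eqdef c(s).(s\parallel\hd(x).\lambda(\tilde x).P)
   & \mac{Stk}(R,\tilde R)&\eqdef\out\hd R\parallel\out c{\mac{Stk}(\tilde R)}\\
  F[\tilde R]&\eqdef F\parallel\out c{\mac{Stk}(\tilde R)}
\end{align*}
We write $P\leadsto Q$ if $P$ reduces to $Q$ through processes which, except
possibly $Q$, have exactly one redex and no thread that is an output on $\lock$.
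A process is \emph{idle} if each of its threads is $\ok$ or an input on $\lock$.
The relation $\leadsto$ is transitive, and it is preserved by adding an idle
process on both sides. For closed terms and tuples of the same length $k$,
unfolding the definitions gives, in $2k+1$ steps,
\begin{equation}
  \label{eq:beta}
  (\lambda(\tilde x).P)[\tilde R]\leadsto P\{\tilde R/\tilde x\}.
\end{equation}
We can thus use the usual functional tuples, numerals, and lists.
\begin{align*}
  \tup{\tilde R}&\eqdef\lambda(f).f[\tilde R]
   & \letin{\tilde x}{X}P&\eqdef X[\lambda(\tilde x).P]\\
  \underline0&\eqdef\lambda(z,s).z
   & \mac{Suc}(N)&\eqdef\lambda(z,s).s[N]\\
  \mac{Nil}&\eqdef\lambda(f,r).r
   & H::L&\eqdef\lambda(f,r).f[H,L[f,r]]
\end{align*}
We write $\underline n$ for $\mac{Suc}^n(\underline0)$, and $N+2$ for
$\mac{Suc}(\mac{Suc}(N))$. A list acts as a loop. For $F=\lambda(x,r).B$,
equation~\eqref{eq:beta} gives
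\[
  \mac{Nil}[F,K]\leadsto K,\qquad
  (H::L)[F,K]\leadsto B\{H/x,\ L[F,K]/r\}.
\]
Equality of numerals and membership in a list of numerals are tested by
\begin{align*}
  E&\eqdef\lambda(e,x,y,t,u).\,x\bigl[\,y[t,\lambda(y').u],\
       \lambda(x').y[u,\lambda(y').e[e,x',y',t,u]]\,\bigr]\\
  \mac{Eq}(X,Y,T,U)&\eqdef E[E,X,Y,T,U]\\
  \mac{Mem}(X,L,T,U)&\eqdef L[\lambda(h,r).\mac{Eq}(X,h,T,r),\,U].
\end{align*}
By induction on $m$, we have $\mac{Eq}(\underline m,\underline n,T,U)\leadsto T$
if $m=n$, and $\mac{Eq}(\underline m,\underline n,T,U)\leadsto U$ otherwise. By
induction on $L$, the process $\mac{Mem}(\underline m,L,T,U)$ likewise leads to
$T$ if $\underline m$ occurs in $L$, and to $U$ otherwise. We write nested tests
as a single $\mathsf{if}$.

\subsection{Translation into \hocore}

Source names become numbers. We number the public names by the odd integers and
the generated names by the positive even integers. A free name $a$ is translated
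to the numeral $\tr a$ of its number. A bound name is treated as a variable, and
is translated to a \hocore{} variable.

The message on $\lock$ holds a counter $n$, the list $l$ of the guards posted so
far, and the list $d$ of the identifiers of those that have been consumed.
\begin{align*}
  \mac{Take}(n,l,d).P&\eqdef\lock(s).\letin{n,l,d}{s}P\\
  \mac{Give}(N,L,D)&\eqdef\out\lock{\tup{N,L,D}}\\
  \mac{Token}&\eqdef\mac{Give}(\underline2,\mac{Nil},\mac{Nil})
\end{align*}
A guard $G$ with identifier $N$ is represented by the record
\[
  \mac{Rec}_G(N)\eqdef\tup{N,N',\mac{Out}_G,\mac{In}_G}.
\]
Here $N'$ is the number to be added to $d$ when an input of $G$ is used. It is
$N$ for a sum, and $\underline0$, which identifies nothing, for a replicated
input. The lists $\mac{Out}_G$ and $\mac{In}_G$ have one item for each branch of
$G$, a replicated input $!a(\tilde x).Q$ having the single branch
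$a(\tilde x).Q$. For branches $\out a{\tilde V}.P$ and $a(\tilde x).Q$ of
arity~$k$, the items are respectively
\[
  \tup{\tr a,\underline k,\tup{\tr{\tilde V}},\tr P}
  \quad\text{and}\quad
  \tup{\tr a,\underline k,\lambda(v,r).\letin{\tilde x}{v}(\tr Q\parallel r)}.
\]

\begin{figure}[t]
\begin{gather*}
  \tr\nil\eqdef\nil\qquad\tr\ok\eqdef\ok\qquad\tr x\eqdef x\qquad
  \tr{P\parallel Q}\eqdef\tr P\parallel\tr Q
\end{gather*}
\begin{align*}
  \tr{\nu a.P}\eqdef{}&\mac{Take}(a,l,d).(\tr P\parallel\mac{Give}(a+2,l,d))\\
  \tr G\eqdef{}&\mac{Take}(n,l,d).\mac{Post}(n,l,d)[\mac{Rec}_G(n)]\\[2mm]
  \mac{Post}(N,L,D)\eqdef{}&\lambda(u).
     L\bigl[\lambda(w,r).\mac{Pair}(u,w,\mac{Pair}(w,u,r)),\\
     &\hphantom{\lambda(u).L\bigl[}\mac{Give}(N+2,u::L,D)\bigr]\\[1mm]
  \mac{Pair}(U,U',K)\eqdef{}&\letin{i,\_,\mathit{os},\_}{U}
     \letin{j,j',\_,\mathit{qs}}{U'}\\
     &\mathit{os}\bigl[\lambda(o,r).\mathit{qs}[\lambda(q,r').
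       (\mac{Try}(i,o,j,j',q)\parallel r'),\,r],\,K\bigr]\\[1mm]
  \mac{Try}(i,o,j,j',q)\eqdef{}&\mac{Take}(n,l,d).\\
     &\letin{a,k,v,p}{o}\letin{a',k',g}{q}\\
     &\mathsf{if}\ i\notin d\wedge j\notin d\wedge a=a'\wedge k=k'\\
     &\mathsf{then}\ g[v,\ p\parallel\mac{Give}(n,l,i::j'::d)]\
      \mathsf{else}\ \mac{Give}(n,l,d)
\end{align*}
\caption{Translation of the $\pi$-calculus and of $\hopi$ into \hocore}
\label{fig:leader}
\end{figure}

The translation is given in Figure~\ref{fig:leader}. A restriction draws a name
from the counter. A guard posts its record, and emits one \emph{ticket}
$\mac{Try}$ for each way of pairing one of its branches with a branch of
opposite polarity in an older record. Each ticket makes a single attempt at its
communication, so there is no busy waiting. Invalidating the remaining branches
of a sum through a shared flag is as in encodings of choice~\cite{Nes00}.

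The translation is compositional, and the translation of a closed process is
idle. By induction on $P$, we have
$\tr{P\{\tilde V/\tilde x\}}=\tr P\{\tr{\tilde V}/\tilde x\}$ for closed values
$\tilde V$, and similarly when a generated name replaces a restricted one.

\subsection{Operational correspondence}

In the following statement, source processes are taken up to renaming of
generated names.

\begin{thm}
  \label{thm:leader}
  There is a relation $\mathcal R$ such that
  $P\relR(\mac{Token}\parallel\tr P)$ for every program $P$ of the
  $\pi$-calculus or of $\hopi$, and such that $S\relR T$ implies:
  \begin{enumerate}
  \item if $S\to S'$, then $T\to^+T'$ and $S'\relR T'$ for some $T'$;
  \item if $T\to T'$, then either $S\relR T'$, or $S\to S'$ and $S'\relR T'$ for
    some $S'$;
  \item if $T$ has a thread $\ok$ then so does $S$, and if $S$ has one then
    $T\succeeds$;
  \item if $T$ has an infinite reduction sequence, then so does $S$.
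  \end{enumerate}
  In particular, $P_1\parallel\dots\parallel P_m$ succeeds iff
  $\mac{Token}\parallel\tr{P_1}\parallel\dots\parallel\tr{P_m}$ does.
\end{thm}

\begin{proof}
  We describe the target at the moments when the lock is free. A \emph{state}
  consists of:
  \begin{itemize}
  \item an even number $n\geq2$ and a list $D$ of numbers below $n$;
  \item a list $L$ of \emph{entries} $(i,G)$, where the $G$ are closed guards
    and the $i$ are distinct numbers with $0<i<n$;
  \item a closed source process $R$;
  \item a finite multiset $\cT$ of tickets, each designating an output branch of
    one entry and an input branch of another.
  \end{itemize}
  An entry is \emph{alive} if its number is not in $D$. A ticket is
  \emph{enabled} if both its entries are alive and its branches have the same
  subject and arity. We require that the generated names in $L$ and $R$ have
  numbers below $n$, and that $\cT$ contain every enabled ticket over $L$.

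  The \emph{source} of a state is the product of $R$ and the guards of the alive
  entries. Its \emph{target} is the product of $\tr R$, one $\mac{Try}$ process
  per ticket, and the $\mac{Give}$ message holding $\underline n$, the records of
  $L$, and the numerals of $D$. The state with $n=2$, $R=P$, and everything else
  empty has source $P$ and target $\mac{Token}\parallel\tr P$.

  In the target of a state, everything but the message on $\lock$ is idle. So a
  reduction consists in one thread taking this message. By~\eqref{eq:beta} and
  its consequences, the computation then continues along $\leadsto$ to the target
  of a new state, emitting only idle processes on the way. We call this finite
  sequence a \emph{transaction}. There are four kinds.
  \begin{enumerate}
  \item[(a)] A thread $\nu a.P$ of $R$ is replaced by $P\{b/a\}$, where $b$ has
    number $n$, and $n$ increases by $2$. The name $b$ is new, so the source
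    makes one reduction.
  \item[(b)] A guard $G$ of $R$ becomes the alive entry $(n,G)$, all the tickets
    between it and older entries are added, and $n$ increases by $2$. The source
    is unchanged.
  \item[(c)] A ticket that is not enabled is removed. The source is unchanged.
  \item[(d)] An enabled ticket with branches $\out a{\tilde V}.P$ and
    $a(\tilde x).Q$ is removed. Those of its entries that are sums cease to be
    alive, and $P\parallel Q\{\tilde V/\tilde x\}$ is added to $R$. The source
    makes the corresponding communication.
  \end{enumerate}
  The requirements on states are preserved. In particular, the ticket removed
  in~(d) is no longer enabled, because an output branch always belongs to a sum.

  Let $S\relR T$ if $S$ is the source of a state and $T$ is either its target or
  an intermediate process of a transaction leading to it. Only the first step of
  a transaction involves a choice, which gives~(2). For~(1), first complete the
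  current transaction. A restriction is then opened by~(a). For a communication,
  post the two guards by~(b) if they are still in $R$. The required ticket is
  enabled, hence present, and~(d) applies. For~(3), threads $\ok$ are never
  removed, and the source and the target of a state both have one exactly when
  $R$ does. For~(4), transactions (b) and (c) decrease the pair
  $(\text{number of threads of }R,\ |\cT|)$ lexicographically. An infinite
  reduction sequence therefore contains infinitely many transactions (a) or~(d).
\end{proof}

Thus Theorems~\ref{thm:restriction}, \ref{thm:names}, and~\ref{thm:arity} all
fail if one fixed message is added to the right-hand side of (E1). The
translation turns free names into data, and we make no claim about its behavior
under arbitrary \hocore{} observers.

\section{Conclusion and Future Work}
\label{sec:conclusion}

Whether process passing can implement name passing depends on the presence of a
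leader. With one unique message, \hocore{} and three names simulate the
$\pi$-calculus, including name generation and mixed choice. Without it,
restriction, each additional argument of a message, and name passing all add
expressive power, and no protocol on finitely many global channels makes up the
difference. For process passing, the ordinal $o(\Pi)$ is the exact value of the
invariant that measures this power.

The argument uses only one feature of the target: what a receiver does with a
message is summarized by an element of a well-quasi-order. A natural next case
is passivation, which lets a receiver duplicate code that has already started to
run. Vectors of counters no longer describe such uses, and we do not know
whether the spaces of safe cuts remain countable.

It would also be useful to know how much a leader has to do. In
Section~\ref{sec:leader}, every source step goes through the lock. When the
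target has restriction, it may be enough to consult the leader when a new link
is established. Proving lower bounds of this kind would require a quantitative
form of Theorem~\ref{thm:profiles}.

\end{document}
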